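\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\newcommand{\alg}{\mathrm{(alg)}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zq}{\mathbb Z_q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\sR}{\mathscr R}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tE}{\widetilde E}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
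\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{Defi}[Th]{Definition}
\newtheorem{rem}[Th]{Remark}

\begin{document}
\title[A short proof of non-vanishing mod $p$ of Hecke $L$-values]{A short proof of non-vanishing modulo $p$ of Hecke $L$-values in $\Zq^2$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field, $p$ an odd prime that splits in $K$, and $q$ any other prime.
Consider a Hecke character $\Psi$ of $K$ with conductor prime to $pq$ and infinity type $(k,j)$, where $0\le -j<k$.
We give a short proof of the theorem of Kundu and Lei that the algebraic part of $L(\overline{\kappa\Psi},k+j)$ has constant $p$-adic valuation on a Zariski dense set of finite-order characters $\kappa$ of the $\Zq^2$-extension of $K$.
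The proof needs none of their extra hypotheses on $q$, and it shows that the constant can be taken to be $-\ord_p((k-1)!)$.
\end{abstract}

\maketitle

\section{Introduction}
Fix primes $p\ne q$.
When an $L$-function is twisted by characters of $q$-power order and conductor, one expects that its suitably normalized critical values are seldom divisible by $p$.
L.~Washington \cite{Was78} proved this for Dirichlet $L$-functions, and so bounded the $p$-part of the class number in the cyclotomic $\Zq$-extension of an abelian field.

W.~Sinnott \cite{Sin87} found a second proof, which rests on an independence property of rational functions in characteristic $p$.
J.~Lamplugh \cite{Lam15} carried it over to elliptic curves with complex multiplication.
He treated the $\Zq$-extension ramified at a single split prime of an imaginary quadratic field of class number one.
T.~Tanaka \cite{Tan26} recently extended Lamplugh's theorem to all critical infinity types.
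For anticyclotomic twists there are theorems of H.~Hida \cite{Hid04}, T.~Finis \cite{Fin06}, M.-L.~Hsieh \cite{Hsi12} and W.~He \cite{He23}, among others.

The full $\Zq^2$-extension $K_\infty$ of an imaginary quadratic field $K$ was studied by D.~Kundu and A.~Lei \cite{KL23}.
We give a short proof of their main theorem.
For a Hecke character $\epsilon$ of infinity type $(k,j)$, we use their normalization
\[
L^{\alg}(\overline\epsilon)=\frac{L(\overline\epsilon,k+j)}{(2\pi)^j\,\Omega^{k-j}},
\]
where $\Omega$ is the CM period recalled in \S\ref{S:curve}.

\begin{lthm}\label{thmA}
Let $p$ be an odd prime that splits in $K$, and let $q\ne p$ be a prime.
Suppose that $\Psi$ is a Hecke character of $K$ whose conductor $\ff$ is prime to $pq$ and whose infinity type $(k,j)$ satisfies $0\le-j<k$.
Then there is an integer $C_\Psi$ such that the finite-order characters $\kappa$ of $\Gal(K_\infty/K)$ with
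\[
\ord_p\left(L^{\alg}(\overline{\kappa\Psi})\right)=C_\Psi
\]
form a Zariski dense set.
\end{lthm}

This contains \cite[Theorem~A]{KL23}, where $q$ is also required to be odd, to split into principal primes, and not to divide the ray class number modulo $\ff$.
The same proof gives the value of the constant.

\begin{lthm}\label{thmB}
In Theorem~\ref{thmA} one may take $C_\Psi=-\ord_p((k-1)!)$.
In particular, one may take $C_\Psi=0$ whenever $k\le p$.
\end{lthm}

\begin{rem}
In \cite[Theorem~B]{KL23} it is asserted that $C_\Psi=0$ if $j=0$ and a technical hypothesis holds.
For $k\le p$ we obtain this with neither assumption.
For $k>p$ we prove it only after the factor $\Gamma(k)=(k-1)!$ is inserted in the algebraic part, as it is in \cite{Tan26}, and we believe that this correction is necessary.
The printed statement rests on \cite[Lemma~7.2]{KL23}, which would make $L^{\alg}(\overline{\kappa\Psi})$ integral at $p$ outside a thin set (Definition~\ref{def:thin}).
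For $k>p$ that is incompatible with Theorem~\ref{thm:main}.
\end{rem}

\subsection*{Outline of proofs}
Sinnott, Lamplugh and Kundu--Lei examine one character at a time, by taking traces of its $L$-value.
We observe that a density statement allows us to treat all characters at once.
There are four steps.
\begin{itemize}
\item[(1)] If the characters with unit $L$-value are not dense, some non-zero element $\Phi$ of the group algebra of $\Gal(K_\infty/K)$ vanishes on all of them.
By countability, we can arrange that the only Artin symbol occurring in $\Phi$ is the identity (Section~\ref{S:thin}).
\item[(2)] On the $q$-power torsion of a CM elliptic curve modulo $p$, a non-constant rational function is never a sum of terms $r(uP)$, with $r$ rational and $u$ a $q$-adic unit outside $K$ (Section~\ref{S:indep}).
\item[(3)] For $j=0$ and $k\ge3$, the $L$-values are character sums of derivatives of $\wp$.
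Their products with $\Phi(\kappa)$ vanish modulo $p$ for \emph{every} $\kappa$.
Orthogonality of characters then gives a relation forbidden by (2) (Section~\ref{S:core}).
\item[(4)] Every $\Psi$ is congruent to a character covered by (3), and Katz's $p$-adic $L$-function transfers the conclusion (Section~\ref{S:end}).
\end{itemize}
We use no result of \cite{KL23} and no earlier non-vanishing theorem.
Gamma transforms, Hida's density lemma, Diophantine approximation and elliptic units play no part in the argument.
Apart from class field theory and standard facts on elliptic curves and abelian varieties, we quote only Katz's interpolation formula, and only in step (4).

\begin{rem}
Step (2) is a form of Sinnott's independence principle \cite[Proposition~3.1]{Sin87}.
Elliptic versions appear in \cite{Sch87}, \cite[Theorem~4.5]{Lam15} and \cite[Theorem~4.2]{KL23}; we prove the one we need.
The Galois conjugation in step (1) is the classical device for studying torsion points on curves in $\GG_m^2$; see \cite{Lan65}.

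Tanaka \cite{Tan26} pointed out that for $j<0$ the Eisenstein series used in \cite{KL23} are not meromorphic, so that the rationality claimed there needs a separate argument.
In the one-variable setting he supplies one, by constructing a congruent rational function from a $p$-adic theta function.
He shows that this function is non-zero modulo $p$ by means of the relation \eqref{eq:hasse} and a comparison of poles, as we do in Lemma~\ref{lem:r}.
Step (4) exploits the same kind of congruence, but at the level of $L$-values, where it is already contained in Katz's theorem.
\end{rem}

\noindent Two questions are left open by our method.
\begin{itemize}
\item Does the valuation equal $-\ord_p((k-1)!)$ for all $\kappa$ outside a thin set?
\item What replaces Theorem~\ref{thmB} when $p$ does not split in $K$?
\end{itemize}

\section{Basic Notions}\label{S:basic}
Throughout, $K$, $p$ and $q$ are as in Theorem~\ref{thmA}.
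We embed $\Qbar$ in $\CC$ and in $\CC_p$, and normalize $\ord_p(p)=1$.
Let $\fO\subset\Qbar$ be the valuation ring of $\ord_p$, with maximal ideal $\fM$ and residue field $\FF$.
A number is called a \emph{unit} if its valuation is zero, and congruences with no stated modulus are modulo $\fM$.
Write $p\cO_K=\fp\fp^*$ with $\fp\subset\fM$.
The order $w_K$ of $\mu_K=\cO_K^\times$ is prime to $p$, because $p$ is odd and unramified in $K$.

\subsection{The Galois group}\label{S:group}
Put
\[
\Gamma=\Gal(K_\infty/K)\simeq\Zq^2,\qquad \cO_q=\cO_K\otimes\Zq,\qquad U=\cO_q^\times,\qquad U_n=1+q^n\cO_q\quad(n\ge1).
\]
We regard $K$ and $U$ as subsets of $K_q=K\otimes\QQ_q$.
A fractional ideal $\fa$ prime to $q$ has an Artin symbol $\sigma_\fa\in\Gamma$.
These symbols form a \emph{countable} subgroup $I$ of $\Gamma$.
Characters $\kappa$ of $\Gamma$ are always continuous and of finite order, and we write $\kappa(\fa)=\kappa(\sigma_\fa)$.

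By class field theory there is a continuous homomorphism $U\to\Gamma$, $u\mapsto\br u$, with $\br\alpha=\sigma_{(\alpha)}$ for $\alpha\in K\cap U$.
Its image is open, and its kernel is the finite torsion subgroup $W$ of $U$.
Hence the groups $\Gamma_n=\br{U_n}$ form a basis of open neighbourhoods of $1$, and each prime above $q$ has a non-trivial inertia group in $\Gamma$.
Moreover,
\begin{equation}\label{eq:inj}
\sigma_\fa=1\quad\Longrightarrow\quad\fa=\cO_K.
\end{equation}
Indeed, a positive power of $\fa$ is a principal ideal $(\alpha)$, and $\br\alpha=1$ forces $\alpha$ to be a root of unity.

\subsection{The elliptic curve}\label{S:curve}
CM elliptic curves have potentially good reduction.
So $\CC/\cO_K$ has a model
\[
E:\ Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X+a_6
\]
over $\fO$ with unit discriminant.
Let $\Omega\cO_K$ be the period lattice of $\omega=dX/(2Y+a_1X+a_3)$.
A change of model multiplies $\Omega$ by a unit, so $\Omega$ agrees with the period $\Omega_\infty$ of \cite{KL23} up to a unit.
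We identify $E(\CC)$ with $\CC/\cO_K$, in such a way that $\omega=\Omega\,dz$ and $X-\wp(\Omega z;\Omega\cO_K)$ is constant.
The derivation $\partial=\Omega^{-1}d/dz$ dual to $\omega$ preserves the coordinate ring $\fO[X,Y]$.

Let $\tE/\FF$ be the reduction of $E$.
As $p$ splits, $\tE$ is ordinary and $\End(\tE)=\cO_K$ \cite[Chapter~13, \S4]{Lan87}.
On $\FF(\tE)$ we therefore have
\begin{equation}\label{eq:hasse}
\partial^p=H\partial\qquad\text{with }H\in\FF^\times,
\end{equation}
where $H$ is the Hasse invariant \cite[\S12.4]{KM85}.
If $\alpha\in\cO_K$ is prime to $\fp$, then $[\alpha]^*\omega=\alpha\omega$ shows that $[\alpha]$ is \'etale, so reduction is a bijection $E[\alpha]\to\tE[\alpha]$.
In particular,
\[
\tE[q^\infty]=E[q^\infty]=K_q/\cO_q,
\]
and $\cO_q$ acts faithfully on this group.
The points $y/q^n$ with $y\in U$ and $n\ge1$ are called \emph{primitive of level $n$}.

\subsection{Hecke \texorpdfstring{$L$}{L}-values}
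A Hecke character $\epsilon$ of infinity type $(k,j)$ modulo $\fn$ is a $\Qbar^\times$-valued character of the fractional ideals prime to $\fn$ such that $\epsilon((\alpha))=\alpha^k\overline\alpha^j$ whenever $\alpha\equiv1\bmod^\times\fn$.
Passing to principal powers of ideals, we see that its values on ideals prime to $p$ are units, and that
\begin{equation}\label{eq:val}
\ord_p\epsilon(\fp)=k\quad\text{if }\fp\nmid\fn,\qquad \ord_p\epsilon(\fp^*)=j\quad\text{if }\fp^*\nmid\fn.
\end{equation}
Since $\epsilon\overline\epsilon$ is the $(k+j)$-th power of the norm, $L(\overline\epsilon,k+j)=L(\epsilon^{-1},0)$.
For $0\le-j<k$ we set
\begin{equation}\label{eq:L}
\cL(\epsilon)=\frac{(k-1)!\,L(\epsilon^{-1},0)}{(2\pi)^j\,\Omega^{k-j}}=(k-1)!\,L^{\alg}(\overline\epsilon),
\end{equation}
which is algebraic by Damerell's theorem.
We write $\cL_\fg(\epsilon)$ for the same quantity without the Euler factors at the primes dividing $\fg$.

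\section{Thin sets of characters on \texorpdfstring{$\Zq^2$}{Zq2}}\label{S:thin}
This section carries out step (1).
Let $\Qbar[\Gamma]$ be the group algebra of the abstract group $\Gamma$.
Its elements are \emph{finite} sums $\Phi=\sum_\gamma c_\gamma[\gamma]$, and we put $\Phi(\kappa)=\sum_\gamma c_\gamma\kappa(\gamma)$.

\begin{Defi}\label{def:thin}
A set of characters of $\Gamma$ is \emph{thin} if some non-zero $\Phi\in\Qbar[\Gamma]$ vanishes on it.
\end{Defi}

As in \cite[Remark~5.2]{KL23}, Zariski density refers to the embedding $\kappa\mapsto(\kappa(\gamma_1),\kappa(\gamma_2))$ into $\GG^2_{m/\overline\QQ_q}$, where $\gamma_1,\gamma_2$ is a $\Zq$-basis of $\Gamma$.
The basis may be chosen arbitrarily.

\begin{Lemma}\label{lem:thin}
\textup{(i)} A set that is not thin is Zariski dense.

\textup{(ii)} A finite union of thin sets is thin.

\textup{(iii)} For $c\in\fO$ and $1\ne\sigma\in\Gamma$, the set of $\kappa$ for which $1-c\,\kappa(\sigma)$ is not a unit is thin.
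\end{Lemma}

\begin{proof}
(i) A set that is not dense is annihilated by a non-zero polynomial in two variables.
Its points are algebraic, so we may take the coefficients in $\Qbar$.
Now substitute $[\gamma_1]$ and $[\gamma_2]$ for the variables.

(ii) The ring $\Qbar[\Gamma]$ is a domain, since $\Gamma$ is abelian and torsion-free.

(iii) Roots of unity of $q$-power order are distinct modulo $\fM$.
So $\kappa(\sigma)$ takes at most one value $\zeta$ on this set, and $[\sigma]-\zeta[1]$ vanishes there.
\end{proof}

\begin{Lemma}\label{lem:move}
Every thin set is annihilated by some $\Phi=\sum_\gamma c_\gamma[\gamma]$ such that all $c_\gamma$ lie in $\fO$, $c_1=1$, and $c_\gamma=0$ for all $\gamma\in I\setminus\{1\}$.
\end{Lemma}

\begin{proof}
Take any non-zero $\Phi$ vanishing on the set, and divide it by a term $c_\gamma[\gamma]$ whose coefficient has least valuation.
This gives the first two properties.

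Let $F$ be a number field containing the coefficients.
Then $\Gal(\Qbar/F)$ acts on $\mu_{q^\infty}$ through an open subgroup $V$ of $\Zq^\times$.
For $a\in V$, put $\Phi_a=\sum_\gamma c_\gamma[\gamma^a]$.
The number $\Phi_a(\kappa)$ is a Galois conjugate of $\Phi(\kappa)$, so $\Phi_a$ also vanishes on our set.
For each of the finitely many $\gamma\ne1$ with $c_\gamma\ne0$, the map $a\mapsto\gamma^a$ is injective, so $\gamma^a\in I$ for only countably many $a$.
As $V$ is uncountable, some $\Phi_a$ has all three properties.
\end{proof}

\section{An algebraic independence result}\label{S:indep}
We turn to step (2).

\begin{Prop}\label{prop:indep}
Let $u_1,\dots,u_s\in U\setminus K$, and let $g_0,\dots,g_s\in\FF(\tE)$ be regular at all primitive points.
Suppose that
\[
g_0(P)+g_1(u_1P)+\dots+g_s(u_sP)=0
\]
for every primitive point $P$ of sufficiently large level.
Then $g_0$ has no pole.
\end{Prop}

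\begin{proof}
Let $\iota(P)=(P,u_1P,\dots,u_sP)$, and let $B$ be the Zariski closure of $\iota(\tE[q^\infty])$ in $\tE^{s+1}$.
This is a closed subgroup.
It is connected, because a divisible group has no non-trivial finite quotient.
Thus $B$ is an abelian variety, and its projections $\pi_0,\dots,\pi_s$ to $\tE$ are surjective.

Let $Z_n$ be the closure of the image under $\iota$ of the primitive points of level at least $n$.
It is non-empty and stable under translation by $\iota(\tE[q^{n-1}])$.
The decreasing sequence $(Z_n)$ is eventually constant, and its limit is stable under $\iota(\tE[q^\infty])$, hence under $B$.
So $Z_n=B$ for all $n$, and the hypothesis gives
\begin{equation}\label{eq:onB}
g_0\circ\pi_0=-\sum_{i=1}^s g_i\circ\pi_i\qquad\text{in }\FF(B).
\end{equation}

Let $A$ be the reduced identity component of $\ker\pi_0$, so that $\pi_0$ induces an isogeny $B/A\to\tE$, say of degree $d$.
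We claim that $\pi_i(A)\ne0$ for $i\ge1$.
Otherwise $\pi_i$ factors through $B/A$, and composing with the dual isogeny gives $\lambda\in\End(\tE)=\cO_K$ with $d\pi_i=\lambda\pi_0$.
Evaluating on $\iota(\tE[q^\infty])$ yields $u_i=\lambda/d\in K$, which is excluded.

Suppose now that $g_0$ has a pole, and choose a coset of $A$ lying over it.
The coset is irreducible and $\pi_1,\dots,\pi_s$ are non-constant on it.
It therefore contains a point $b$ such that $g_i$ is regular at $\pi_i(b)$ for all $i\ge1$.
By \eqref{eq:onB}, $g_0\circ\pi_0$ is regular at $b$.
But its inverse $(1/g_0)\circ\pi_0$ is regular and vanishes at $b$, a contradiction.
\end{proof}

\section{A theorem on characters of infinity type \texorpdfstring{$(l,0)$}{(l,0)}}\label{S:core}
In this section we treat $L$-values given by absolutely convergent series.
The modulus may be divisible by $\fp^*$, which will be needed in Section~\ref{S:end}.

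\begin{Th}\label{thm:core}
Let $\psi$ be a Hecke character of infinity type $(l,0)$ modulo $\fn$, where $l\ge3$ and $\fn$ is prime to $\fp q$.
Then the set of $\kappa$ for which $\cL_{\fn q}(\psi\kappa)$ is a unit is not thin.
\end{Th}

\subsection{Rational functions on \texorpdfstring{$E$}{E}}
Write $\psi((\alpha))=\chi(\alpha)^{-1}\alpha^l$, where $\chi$ is a character of $(\cO_K/\fn)^\times$, and extend $\chi$ by zero to $\cO_K/\fn$.
Choose integral ideals $\fb_1=\cO_K,\fb_2,\dots,\fb_h$ prime to $\fn pq$ that represent the ideal classes, and put $\sigma_i=\sigma_{\fb_i}$.
Choose $m\in\fn\fb_1\cdots\fb_h$ prime to $\fp q$.

Differentiating the series for $\wp$ gives
\[
f(z):=\frac{(l-1)!}{\Omega^l}\sum_{\lambda\in\cO_K}(z+\lambda)^{-l}=(-\partial)^{l-2}X\in\fO[X,Y].
\]
We define rational functions on $E$ by
\begin{equation}\label{eq:r}
r_i(z)=\psi(\fb_i)\sum_{w\in\fb_i/m\cO_K}\chi(w)\,f\Big(z+\frac wm\Big)
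=\frac{(l-1)!}{\Omega^l}\,\psi(\fb_i)\sum_{w\in\fb_i}\chi(w)\Big(z+\frac wm\Big)^{-l}.
\end{equation}
Let $\tilde f\in\FF[X,Y]$ be the reduction of $f$, and let $\tilde r_i\in\FF(\tE)$ be obtained by reducing the first sum term by term.

\begin{Lemma}\label{lem:r}
\textup{(i)} If $P$ is primitive, then $r_i(P)\in\fO$, the function $\tilde r_i$ is regular at $P$, and $r_i(P)$ reduces to $\tilde r_i(P)$.

\textup{(ii)} We have $r_1(uz)=r_1(z)$ for all $u\in\mu_K$.

\textup{(iii)} The function $\tilde r_1$ has a pole.
\end{Lemma}

\begin{proof}
(i) If $P$ has level $n$, then $P+w/m$ is a non-zero point of $E[mq^n]$.
Its reduction is therefore non-zero, so its coordinates lie in $\fO$.

(ii) Replace $w$ by $uw$ in \eqref{eq:r}, and use $\chi(u)=u^l$.

(iii) By \eqref{eq:hasse}, on $\tE$ we have $\partial^{1+e(p-1)}X=H^e\,\partial X\ne0$ for every $e\ge0$.
So no power of $\partial$ kills $X$, and $\tilde f$ is not constant.
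Thus $\tilde f$ has a pole at the origin, and nowhere else.
The points $w/m$ with $w\in\cO_K/m\cO_K$ have distinct reductions.
Hence exactly one term of $\tilde r_1$, that with $w=1$, has a pole at the reduction of $-1/m$.
\end{proof}

\subsection{Rational functions and \texorpdfstring{$L$}{L}-values}

\begin{Lemma}\label{lem:sum}
Let $n\ge1$ and let $\kappa$ be any character of $\Gamma/\Gamma_n$.
Then $\cL_{\fn q}(\psi\kappa)$ is a unit multiple of
\[
S_n(\kappa):=\sum_{i=1}^h\ \sum_{x\in U/U_n}\kappa\big(\sigma_i\br x^{-1}\big)\,r_i(x/q^n)\in\fO.
\]
\end{Lemma}

\begin{proof}
The integral ideals prime to $\fn q$ are the ideals $\alpha\fb_i^{-1}$ with $\alpha\in\fb_i$ prime to $\fn q$, and each arises $w_K$ times.
Since $l\ge3$, the Dirichlet series converges absolutely at $0$, and
\[
w_K\,\cL_{\fn q}(\psi\kappa)=\frac{(l-1)!}{\Omega^l}\sum_{i=1}^h\psi(\fb_i)\sum_{\substack{\alpha\in\fb_i\\(\alpha,q)=1}}\kappa\big(\sigma_i\br\alpha^{-1}\big)\chi(\alpha)\,\alpha^{-l}.
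\]
Fix representatives $x\in\cO_K$ for $(\cO_K/q^n)^\times=U/U_n$.
The elements $\alpha$ in the inner sum are exactly the numbers $mx+q^nw$ with $w\in\fb_i$, each occurring once.
For such an $\alpha$,
\[
\kappa(\br\alpha)=\kappa(\br{mx}),\qquad\chi(\alpha)=\chi(q^n)\chi(w),\qquad\alpha=mq^n\Big(\frac x{q^n}+\frac wm\Big).
\]
Summing over $w$ with \eqref{eq:r}, we get
$w_K\,\cL_{\fn q}(\psi\kappa)=\chi(q^n)\,\kappa(\br m)^{-1}(mq^n)^{-l}\,S_n(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Suppose that the set is thin, and take $\Phi=\sum_\gamma c_\gamma[\gamma]$ as in Lemma~\ref{lem:move}.
Let $n$ be any integer large enough that $W\cap U_n=1$.
For each character $\kappa$ of $\Gamma/\Gamma_n$, Lemma~\ref{lem:sum} shows that either $S_n(\kappa)\equiv0$ or $\Phi(\kappa)=0$.
In both cases
\[
\Phi(\kappa)\,S_n(\kappa)\equiv0.
\]
Let $P=y/q^n$ be a primitive point of level $n$.
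Multiplying by $\kappa(\br y)$ and substituting $x=uy$, we obtain
\[
\sum_{\gamma,\,i}\ \sum_{u\in U/U_n}c_\gamma\,\kappa\big(\gamma\sigma_i\br u^{-1}\big)\,r_i(uP)\equiv0.
\]
The order of $\Gamma/\Gamma_n$ is a power of $q$, so we may average this congruence over $\kappa$.
This leaves the classes $u$ with $\br u\in\gamma\sigma_i\Gamma_n$.
Since $\Gamma_n=\br{U_n}$ and $W\cap U_n=1$, each of them contains exactly one $u\in U$ with $\br u=\gamma\sigma_i$.
Therefore
\begin{equation}\label{eq:rel}
\sum_{(\gamma,i,u)\in T}c_\gamma\,r_i(uP)\equiv0,\qquad\text{where } T=\{(\gamma,i,u):c_\gamma\ne0,\ u\in U,\ \br u=\gamma\sigma_i\}.
\end{equation}
The set $T$ is finite because $W$ is finite, and it depends on neither $n$ nor $P$.

Consider a triple in $T$ with $u\in K$.
Then $\gamma$ is the Artin symbol of $u\fb_i^{-1}$, so $\gamma=1$ by our choice of $\Phi$.
Now \eqref{eq:inj} gives $\fb_i=(u)$, whence $i=1$ and $u\in\mu_K$.
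Conversely, $(1,1,u)\in T$ for every $u\in\mu_K$.
By Lemma~\ref{lem:r}(i) and (ii), the relation \eqref{eq:rel} thus reads
\[
w_K\,\tilde r_1(P)+\sum_{\substack{(\gamma,i,u)\in T\\u\notin K}}\tilde c_\gamma\,\tilde r_i(uP)=0,
\]
where $\tilde c_\gamma$ is the image of $c_\gamma$ in $\FF$.
This holds for all primitive $P$ of large level.
By Proposition~\ref{prop:indep}, $\tilde r_1$ has no pole, contrary to Lemma~\ref{lem:r}(iii).
\end{proof}

\section{Proof of Theorems~\ref{thmA} and \ref{thmB}}\label{S:end}
Let $\Psi$ be as in Theorem~\ref{thmA}.
By \eqref{eq:L} and Lemma~\ref{lem:thin}(i), both theorems follow from the next statement.

\begin{Th}\label{thm:main}
The set of $\kappa$ for which $\cL(\Psi\kappa)$ is a unit is not thin.
\end{Th}

\subsection{Review of the \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}
Let $\fg\ne\cO_K$ be an integral ideal prime to $p$, and let $\sR(\fg p^\infty)$ be the union of the ray class fields modulo $\fg p^n$.
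A Hecke character $\epsilon$ modulo $\fg\fp^*$ has a $p$-adic avatar $\hat\epsilon$.
This is the continuous character of $\Gal(\sR(\fg p^\infty)/K)$ that sends the Artin symbol of each ideal $\fa$ prime to $\fg p$ to $\epsilon(\fa)$.
Its values lie in a finite extension of $\QQ_p$.

\begin{Th}[{Katz \cite{Kat76}; see \cite[Chapter~II, Theorem~4.14]{dS87}}]\label{thm:katz}
There are a unit $\Omega_p\in\CC_p$ and a measure $\mu_\fg$ on $\Gal(\sR(\fg p^\infty)/K)$, with values in the ring of integers of $\CC_p$, such that
\[
\Omega_p^{j-k}\int\hat\epsilon\,d\mu_\fg=|d_K|^{j/2}\Big(1-\frac{\epsilon(\fp)}p\Big)\,\cL_{\fg\fp^*}(\epsilon)
\]
for every Hecke character $\epsilon$ modulo $\fg\fp^*$ of any infinity type $(k,j)$ with $0\le-j<k$.
Here $d_K$ is the discriminant of $K$.
\end{Th}

We have written the formula in terms of our period $\Omega$.
The Gauss sum in the general formula equals $1$, since $\epsilon$ is unramified at $\fp$.
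Only the valuations of the two sides will matter.
Note that $d_K$ is a unit.

\subsection{Changing the infinity type}

\begin{Lemma}\label{lem:cong}
Let $l=k+p-1$.
There is a Hecke character $\psi$ of infinity type $(l,0)$ modulo $\ff\fp^*$ such that $\psi(\fa)\equiv\Psi(\fa)$ for all $\fa$ prime to $\ff p$.
\end{Lemma}

\begin{proof}
As $p\nmid w_K$, an ideal has at most one generator $\alpha\equiv1\bmod^\times\fp^*$.
Since $\Qbar^\times$ is divisible, the map $(\alpha)\mapsto\alpha$ extends to a Hecke character $\varphi$ of infinity type $(1,0)$ modulo $\fp^*$.
For $\fa$ prime to $\ff p$, let $\rho(\fa)$ be the root of unity of order prime to $p$ that is congruent to $\Psi(\fa)\varphi(\fa)^{-l}$.
If $\alpha\equiv1\bmod^\times\ff\fp^*$ is prime to $\fp$, then $\overline\alpha\equiv1\bmod\fp$, so
\[
\rho((\alpha))\equiv\alpha^{1-p}\,\overline\alpha^{\,j}\equiv1.
\]
Hence $\rho$ is a character of the ray class group modulo $\ff\fp^*$, and we take $\psi=\rho\varphi^l$.
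\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ be given by Lemma~\ref{lem:cong}.
Since $l\ge3$, Theorem~\ref{thm:core} applies with $\fn=\ff\fp^*$.
So the set $\Sigma$ of characters $\kappa$ for which $\cL_{\ff\fp^*q}(\psi\kappa)$ is a unit is not thin.

Let $\kappa\in\Sigma$ have conductor dividing $q^n$, where $n\ge1$, and put $\fg=\ff q^n$.
The factor $1-\psi\kappa(\fp)/p$ is a unit by \eqref{eq:val}, so Theorem~\ref{thm:katz} shows that $\int\widehat{\psi\kappa}\,d\mu_\fg$ is a unit.
The avatars of $\psi\kappa$ and $\Psi\kappa$ are congruent on Artin symbols, and hence everywhere by continuity.
As $\mu_\fg$ is integral, $\int\widehat{\Psi\kappa}\,d\mu_\fg$ is a unit too.
If $\kappa$ is ramified at every prime above $q$, then $\Psi\kappa$ has no Euler factor at a prime dividing $\fg$, and Theorem~\ref{thm:katz} shows that
\[
\Big(1-\frac{\Psi(\fp)}p\,\kappa(\sigma_\fp)\Big)\Big(1-\Psi(\fp^*)^{-1}\kappa(\sigma_{\fp^*}^{-1})\Big)\,\cL(\Psi\kappa)
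\]
is a unit.

The numbers $\Psi(\fp)/p$ and $\Psi(\fp^*)^{-1}$ lie in $\fO$ by \eqref{eq:val}, and $\sigma_\fp,\sigma_{\fp^*}\ne1$ by \eqref{eq:inj}.
By Lemma~\ref{lem:thin}(iii), each of the first two factors is a unit outside a thin set.
The characters unramified at a given prime above $q$ also form a thin set, since they are trivial on a fixed element $\sigma\ne1$ of its inertia group.
Remove these finitely many thin sets from $\Sigma$.
What remains is not thin, by Lemma~\ref{lem:thin}(ii), and $\cL(\Psi\kappa)$ is a unit for every $\kappa$ in it.
\end{proof}

\end{document}
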